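# Logarithmic law for strong dispersive shock waves and soliton refraction in viscous fluid conduits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a dispersive shock wave in a nonintegrable medium are usually predicted by a fitting method that presumes a slowly modulated wavetrain and loses validity at large jumps. Here the leading edge of a strong dispersive shock wave is determined from the conduit equation itself, with proof and with no modulation hypothesis. For a jump in area from $a_-$ to $1$, the edge has speed $(4+o(1))\ln a_-$ and amplitude $a_-^{2+o(1)}$ as $a_-\to\infty$, at times beyond the initial transient and shorter than any power of $a_-$. Fitting instead gives a speed near $\sqrt{8a_-}$ and an exponentially large amplitude. The lower bound on the extent of the shock holds at all later times. The same theorem covers merging shocks and the refraction of a large soliton, where the accepted transmission law is shown to overestimate the outgoing speed by the factor $\sqrt{a_-}$.

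---

When dispersion dominates dissipation, a compressive jump evolves into a spreading train of nonlinear oscillations, a dispersive shock wave (DSW) [1,2]. Its most visible features are the speed and height of the leading wave. For integrable equations these can be computed exactly. For other equations they are usually obtained from El's fitting method [3], which assumes that the DSW is a simple wave of the Whitham modulation equations.

Maiden *et al.* [4] tested this approach on the interface between two viscous fluids and found quantitative agreement at moderate jumps. They also observed soliton refraction and DSW merger. Fitting has since been extended to soliton transmission [5] and soliton fission [6] in the same system. However, Lowman and Hoefer, who derived the conduit DSW predictions, showed that the construction breaks down at large jumps [7]. To our knowledge, no law has been proposed in its place. Here we establish one and prove it for the underlying partial differential equation.

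The cross-sectional area $a(z,t)$ obeys the conduit equation [8,9]

$$
a_t+(a^2)_z-\big(a^2(a^{-1}a_t)_z\big)_z=0. \tag{1}
$$

A soliton of peak area $A$ on the unit background has speed $[A^2(2\ln A-1)+1]/(A-1)^2$, which is approximately $2\ln A$ for large $A$ [8]. For a step from $a_-$ to $1$, the fitted leading edge speed is [4,7]

$$
s_+=\sqrt{1+8a_-}-1 . \tag{2}
$$

The corresponding amplitude satisfies $\ln a_+\sim\sqrt{2a_-}$ for large $a_-$.

We allow any smooth, positive initial profile $a_0$ that equals $a_-\ge1$ for $z\le0$ and equals $1$ for $z\ge\ell$. The transition zone $0<z<\ell$ may contain several steps or solitons. Define

$$
M=\int_0^\ell a_0\,dz,\qquad W=\int_0^\ell\Big(1+\frac1{a_0}+\frac{a_0'^2}{a_0^2}\Big)dz,\qquad P=a_-^2+M,\qquad \Lambda=\ln P .
$$

Thus $P$ is the volume in the transition zone plus the volume supplied from upstream in unit time. The quantity $W$ only sets the duration of the initial transient. Let $V(z,t)$ be the volume of fluid that has crossed the height $z$ by time $t$. In the undisturbed downstream conduit, $V=t$.

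**Theorem.** *The solution of (1) exists for all $t\ge0$. For each $\delta\in(0,1)$ there is a number $N$, depending only on $\delta$, such that the following hold whenever $P\ge N$ and $t\ge N(1+W/\Lambda)$.*

*(i) For $z\ge z_+=(2+\delta)\,t\ln(Pt)$,*

$$
|a(z,t)-1|\le e^{-(z-z_+)/2}.
$$

*(ii) If $M\le a_-^2$, or if $t\le P^{1/N}$, then*

$$
V\big((2-\delta)\Lambda t,\;t\big)\ge P^{\delta/10}\,t .
$$

*(iii) If $t\le P^{1/N}$, then*

$$
P^{1-\delta}\le\sup_{z\ge(2-\delta)\Lambda t}a(z,t)\le\sup_z a(z,t)\le P^{1+\delta}.
$$

The proof is given in full in the supplemental material. To interpret the result, let $X(t)$ be the largest $z$ at which $a\ge2$, and set $s_+=X(t)/t$ and $a_+=\sup_z a$. Let $P\to\infty$ with $t\gg1+W/\Lambda$ and $\ln t\ll\Lambda$. Parts (i) and (iii) give

$$
s_+=(2+o(1))\ln(a_-^2+M),\qquad a_+=(a_-^2+M)^{1+o(1)}. \tag{3}
$$

A large soliton has volume $A^{1+o(1)}$. On a logarithmic scale, therefore, the edge behaves like the largest soliton that the available fluid can fill.

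Consider first a single strong step, for example $a_0=a_-^{\sigma(z/\ell)}$ with $\ell=\ln a_-$ and a fixed smooth $\sigma$ that decreases from $1$ to $0$. Then $M\ll a_-^2$ and $W=O(\Lambda)$, so (3) becomes

$$
s_+=(4+o(1))\ln a_-,\qquad a_+=a_-^{2+o(1)}. \tag{4}
$$

This replaces (2) for strong shocks. By part (i), the mean speed of the front cannot reach the fitted value before a time of order $\exp[(1-o(1))\sqrt{2a_-}\,]$. Part (ii) has no upper time limit in this case. It shows that an excess volume proportional to $t$ always travels faster than $(4-o(1))\ln a_-$, so the lower bound concerns a macroscopic part of the DSW and not only an isolated precursor.

The theorem also applies to two steps with areas $1<a_1<a_2$, where $a_2\to\infty$ and $W=a_2^{o(1)}$. The combined front has speed $(4+o(1))\ln a_2$ whatever the value of $a_1$. In this regime the result supersedes the square-root merger formula of Ref. [4].

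For soliton refraction, fix any $a_->1$. Place behind the step a soliton of peak area $A\to\infty$, with its far tails smoothly cut off, and take $\ell=A^{o(1)}$. This leaves enough room for the DSW to develop before the soliton arrives. The soliton satisfies $|a_z|<a$, so $W=O(\ell)$ and $M=A^{1+o(1)}$. Its incident speed is $c_{\rm in}\sim2a_-\ln A$. Equation (3) gives the speed and amplitude of the outgoing front:

$$
c_{\rm out}=(1+o(1))\,\frac{c_{\rm in}}{a_-},\qquad A_{\rm out}=A^{1+o(1)}. \tag{5}
$$

The transmission law of Ref. [5] conserves $c(c+2\bar a)/\bar a$, where $\bar a$ is the background area. It predicts $c_{\rm out}\sim c_{\rm in}/\sqrt{a_-}$ and $\ln A_{\rm out}\sim\sqrt{a_-}\,\ln A$. That law therefore fails at leading order for large solitons, however modest the jump. Small deviations that grow with amplitude were already noted in Ref. [5].

Two exact properties of (1) lie behind these results. First, the slope of $\ln a$ can increase no faster than unit rate. A front moving at speed $c$ consequently has a crest of height at least a constant times $e^{c/2}$ behind it, and the available volume limits $c$. Second, there is an increasing coordinate $\Theta$, equal to $z$ up to a constant in the undisturbed downstream conduit, in which every fluid particle moves faster than $2\ln a-1$. Concentrated fluid must therefore drive a fast front. The main difficulty is to show that the incoming fluid reaches the front and is not held in the oscillatory backflow region. We do this without any assumption on the structure of that region.

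The law (3) is asymptotic, and the constant $N$ furnished by the proof is very large. It does not conflict with the measurements at moderate jumps [4]; the fitted speed (2) moves permanently above $4\ln a_-$ only beyond $a_-\approx22$. The theorem does not determine the trailing edge or the interior of the DSW. It also leaves open whether the term $\ln t$ in part (i) is needed, that is, whether the leading wave keeps growing as $t\to\infty$ at fixed $a_-$.

---

# Supplemental material

> These sections review related work and prove the theorem. No experimental or numerical input is used.

## I. Background on large amplitude conduit waves

The logarithmic speed of large solitons goes back to Olson and Christensen [8]. Whitehead and Helfrich showed that such waves carry trapped fluid [10]. Spiegelman's simulations of the related magma equation showed that strong obstructions shed large, slow wavetrains [11], in qualitative accord with (4). For the Serre–Green–Naghdi equations, Congy *et al.* showed that the fitted soliton invariant only approximates the one given by the Whitham equations [12].

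Rigorous work on (1) includes well-posedness for finite-energy data [13], asymptotic stability of small solitons [14], and modulational instability of periodic waves [15]. These results do not address the edge of a DSW.

Several of our tools are borrowed. The conservation law (S3) is due to Barcilon and Richter [16], and it underlies the global bounds of Ref. [13]. Equation (S6) identifies $a$ with a landscape function in the sense of Filoche and Mayboroda [17], to which we apply the standard ground state substitution. Averaging the potential of one conservation law against the density of another, as in Lemma 2, is in the spirit of Bony's interaction functional [18].

## II. Exact identities

Write $B=a_-$ and

$$
\phi=\ln a,\qquad p=\phi_t,\qquad w=1-p_z,\qquad q=a^2w .
$$

Equation (1) is $a_t+q_z=0$. Hence $q$ is the volume flux and $V(z,t)=\int_0^tq(z,s)\,ds$.

Equation (1) also reads $ap-(a^2p_z)_z=-(a^2)_z$. For $n\ge1$, this coercive elliptic problem defines a locally Lipschitz map from $\phi-\ln a_0\in H^n(\mathbb R)$ to $p\in H^{n+1}(\mathbb R)$, bounded on bounded sets. Picard iteration gives a unique smooth local solution, as in Ref. [13]. While $a$ stays between two positive constants, $\|p\|_{H^1}\le C\|\phi_z\|_{L^2}$. This bounds the $H^1$ norm of $\phi-\ln a_0$ on finite time intervals, and the gain of one derivative then bounds all higher norms. The solution thus continues as long as $a$ and $1/a$ remain bounded.

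Since $q_z=-ap$, the flux satisfies

$$
\frac q{a^2}-\Big(\frac{q_z}{a}\Big)_z=1, \tag{S1}
$$

with limits $B^2$ and $1$ as $z\to\mp\infty$. A nonpositive minimum is impossible, so $q>0$. Fluid particles, which move at velocity $q/a$, therefore never move backward. Moreover,

$$
\phi_{zt}=1-q/a^2<1. \tag{S2}
$$

Dividing (1) by $a^2$ gives

$$
(a^{-1}+\phi_z^2)_t=(2\phi-\phi_{zt})_z. \tag{S3}
$$

We may therefore define a function $\Theta$, increasing in $z$, by

$$
\Theta_z=a^{-1}+\phi_z^2,\qquad \Theta_t=2\phi-\phi_{zt},\qquad\Theta(0,0)=0. \tag{S4}
$$

Initially $\Theta=z/B$ for $z\le0$ and $\Theta\le W+z-\ell$ for $z\ge\ell$. In both of these ranges,

$$
\Theta(z,t)=\Theta(z,0)+2\int_0^t\phi(z,s)\,ds-\phi_z(z,t). \tag{S5}
$$

Finally, set $U=a^{-1}+\phi_z^2+\phi_{zz}$. This definition and (S3) give

$$
-a_{zz}+Ua=1,\qquad U_t=2\phi_z. \tag{S6}
$$

## III. Speed limit for a front

**Lemma 1.** *There is an absolute constant $c_*$ with the following property. Let $x(t)=x_0+ct$ with $c\ge c_*$ and $x_0\ge\ell+c$. Suppose that $a(x(t),t)\le3/2$ for $0\le t\le t_1$. Then for these times and $z\ge x(t)$,*

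$$
\tfrac45\le a\le\tfrac32,\qquad|\phi_z|\le1,\qquad|a-1|\le\tfrac35e^{-(z-x(t))/2},\qquad V(z,t)\le\tfrac94(t+1). \tag{S7}
$$

*If in addition $a(x(t_1),t_1)=3/2$, which we call contact, then*

$$
a(z,t_1)\ge e^{c/2-6}\quad\text{for}\quad c-6\le x(t_1)-z\le c-5. \tag{S8}
$$

*Proof of (S7).* Fix $0<\kappa\le e^{-ct_1/2}$ and put

$$
\omega=e^{-(z-x(t))/2}+\kappa e^{ct/2}.
$$

Then $\omega_t=c\omega/2$ and $|\omega_z|\le\omega/2$, and $\omega\le2$ for $z\ge x(t)$. Assume that $|\phi_z|\le\omega$ for $z\ge x(t)$ up to some time not exceeding $t_1$. This holds at $t=0$, and we shall improve it.

By (S6), $|U-1|\le4\omega/c\le8/c$ for $z\ge x(t)$. For $x(t)-c\le z\le x(t)$, define

$$
t_z=\max\{0,(z-x_0)/c\},\qquad s=t-t_z\le(x(t)-z)/c .
$$

At time $t_z$ the point $z$ is either on the line or in the initially uniform region, so $\phi_z\le2$ and $U\le1+8/c$ there. Equations (S2) and (S6) then give $U(z,t)\le1+8/c+4s+s^2$.

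Hence $U\le k^2:=1+21/c$ on $[x-3,x+3]$ for $c\ge9$. On this interval $a>0$ and $-a_{zz}+k^2a\ge1$. By comparison, for large $c$,

$$
a(x)\ge k^{-2}\big(1-1/\cosh3k\big)\ge4/5 .
$$

The maximum principle for (S6) now gives $4/5\le a\le3/2$ for all $z\ge x$.

The function $v=a-1$ satisfies $|-v_{zz}+v|\le6\omega/c$ on $(x,\infty)$, and $|v(x)|\le1/2$. The Dirichlet Green function of $1-\partial_z^2$ and its $z$ derivative are bounded by $e^{-|z-z'|}$. Since $\omega(z')\le\omega(z)e^{|z-z'|/2}$, we obtain

$$
\max\{|v|,|v_z|\}\le\Big(\frac12+\frac{24}c\Big)\omega\le\frac35\,\omega\qquad(c\ge240).
$$

Thus $|\phi_z|\le3\omega/4$. Because $\omega\ge\kappa$ and $\phi_z$ is uniformly continuous, the assumption persists up to $t_1$.

Letting $\kappa\to0$ proves the first three bounds in (S7), together with

$$
U\ge1-4/c\qquad\text{for }z\ge x(t). \tag{S9}
$$

The last bound follows from (S2), since $V=\int_0^ta^2w\,ds\le\frac94(t-\phi_z)$.

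*Proof of (S8).* Define

$$
m(z,t)=\min\Big\{\int_z^\infty(\chi'^2+U\chi^2)\,dz':\ \chi\in H^1(z,\infty),\ \chi(z)=1\Big\}.
$$

With $\chi=af/a(z)$, the integral becomes

$$
-\phi_z(z)+a(z)^{-2}\int_z^\infty(a^2f'^2+af^2)\,dz' .
$$

There is therefore a unique minimizer, given by the positive, decreasing solution of $(a^2f')'=af$ with $f(z)=1$. It satisfies $\chi''=U\chi$ and $m=-\chi'/\chi$, so $m_z=m^2-U$.

The minimizer depends continuously on $t$, so the minimum may be differentiated with $\chi$ held fixed. Integrating by parts,

$$
m_t=2\int_z^\infty\phi_z\chi^2\,dz'=-1-\frac2{a(z)^2}\int_z^\infty a^2ff'\,dz'\ge-1. \tag{S10}
$$

By (S9), $m\ge\sqrt{1-4/c}\ge1-4/c$ on and ahead of the line. Initially $m=1$ for $z\ge\ell$. Integrating (S10) from $t_z$ to $t_1$ gives, at $z=x(t_1)-y$,

$$
m\ge\mu(y):=1-\frac{4+y}{c},\qquad0\le y\le c-5 .
$$

The function $R=a_z+ma=-af'/f$ is bounded, and (S6) gives $R_z=mR-1$. Consequently

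$$
R(z)=\int_z^\infty\exp\Big(-\int_z^{z'}m\Big)dz'\le\frac1{\mu(y)} .
$$

Viewed as a function of $y$ at time $t_1$, the area thus satisfies $da/dy\ge\mu a-1/\mu$ and equals $3/2$ at $y=0$. With $I(y)=\int_0^y\mu$,

$$
a\ge e^{I(y)}\Big(\frac32-\int_0^{c-5}\frac{e^{-I}}{\mu}\,dy'\Big).
$$

For $c\ge8$ we have $I(y)\ge y/4$ and $1/\mu(y)\le5+y$. By dominated convergence, the last integral tends to $1$ as $c\to\infty$. Hence $a\ge e^{I(y)}/4$ for large $c$. For $c-6\le y\le c-5$,

$$
I(y)=\frac{(c-4)^2-(c-4-y)^2}{2c}\ge\frac c2-4,
$$

which proves (S8). ∎

## IV. Global existence and upper bounds

Fix $T>0$ and $c\ge c_*$. Take $x(t)=\ell+c(1+t)$ and set

$$
\Xi=W+(c+2)(1+T).
$$

Consider any time $t\le T$ in the existence interval, up to and including the first contact. Equations (S5) and (S7) give $\Theta(x(t),t)+t\le\Xi$.

Introduce the nonnegative density

$$
E=\phi_z^2+\frac{(a-B)^2}{aB^2}=\Theta_z+\frac a{B^2}-\frac2B .
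$$

It satisfies $E_t=(\Theta_t-q/B^2)_z$, and $\Theta_t-q/B^2\to2\ln B-1$ as $z\to-\infty$. Integrating over $z<0$ and adding $\int_0^{x}\Theta_z\,dz$ yields

$$
\int_{-\infty}^0E\,dz+\frac{V(0,t)}{B^2}+\int_0^{x(t)}(a^{-1}+\phi_z^2)\,dz=\Theta(x(t),t)+(1-2\ln B)t\le\Xi. \tag{S11}
$$

The volume in $(0,x(t))$ is therefore at most $M+\Xi+B^2\Xi\le2P\Xi$. Comparing with (S8), we see that contact cannot occur if

$$
e^{c/2-6}>2P\Xi. \tag{S12}
$$

Every point $z\le x(t)$ belongs to an interval of length $1/\Xi$ contained in $(-\infty,0]$ or in $[0,x(t)]$. On that interval, (S11) and the volume bound show that $\phi$ varies by at most $1$, that $\int a\le3P\Xi$, and that $\int a^{-1}\le3\Xi$. Together with (S7), this gives

$$
\frac1{9\Xi^2}\le a\le9P\Xi^2\qquad\text{for all }z. \tag{S13}
$$

For any data and any $T$, condition (S12) holds once $c$ is large. The solution is therefore global.

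We prove the numbered statements of the theorem at time $t=T$. From here on $P\ge N$, $T\ge N$ and $W\le\Lambda T/N$, with $N$ sufficiently large in terms of $\delta$. Put $\nu=\ln(PT)$ and

$$
c_+=2\nu+2\ln\nu+C_0,\qquad x_+(t)=\ell+c_+(1+t). \tag{S14}
$$

For $c=c_+$ we have $\Xi\le(\nu+2c_++4)T$, so (S12) holds if $C_0$ is a large absolute constant. There is then no contact with the line $x_+$ up to time $T$. Since $x_+(T)\le(2+\delta)\nu T$, (S7) proves part (i). For $T\le P^{1/N}$, (S13) proves the upper bound in part (iii).

## V. Transport of the upstream fluid

We first estimate $\Theta$ from below along the flow and from above at a fixed height. A parcel is the fluid between two particle paths; its volume is constant.

**Lemma 2.** *Let a parcel of volume $Y$ have length $\lambda(s)$ at time $s$, and suppose that $\Theta\ge\Theta_0$ on it initially. At its downstream end and beyond,*

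$$
\Theta\ge\Theta_0-t+2\int_0^t\ln\frac Y{\lambda(s)}\,ds .
$$

*Proof.* Along a particle path,

$$
\frac{d\Theta}{dt}=2\phi-1+w+\frac qa\,\Theta_z>2\phi-1 .
$$

Average this over the parcel with respect to volume. Jensen's inequality gives $Y^{-1}\int a\ln a\,dz\ge\ln(Y/\lambda)$. The claim follows because $\Theta$ increases with $z$. ∎

**Lemma 3.** *Let $J=[z_0,z_0+\lambda]$ lie in $z\le0$ or in $z\ge\ell$, with $\lambda t\ge1$. Suppose that the mean of $a$ over $J$ is at most $2e^h$ at each time $s\le t$. Then*

$$
\Theta(z_0,s)\le\Theta(z_0+\lambda,0)+2sh+16t\qquad(s\le t).
$$

*Proof.* Let $g(z)=\Theta(z,s)-\Theta(z_0+\lambda,0)-2sh$. Since $\phi-h\le ae^{-h}$, (S5) gives

$$
g\le r-\phi_z,\qquad r(z)=2e^{-h}\int_0^ta\,ds' .
$$

The mean of $r$ over $J$ is at most $4t$, so $r\le8t$ on at least half of $J$.

Suppose that $g(z_0)>16t$. As $g$ is increasing, on that half we have $-\phi_z\ge g/2$ and hence $g_z\ge\phi_z^2\ge g^2/4$. Integrating $g_z/g^2$ over $J$ gives $1/g(z_0)\ge\lambda/8\ge1/(8t)$, a contradiction. ∎

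The next lemma excludes nearly stagnant flow. When the flux is small, (S2) forces the slope to grow unless the conduit forms a thin neck. Bounds on slope and volume rule out such a neck.

**Lemma 4.** *For every $K_0\ge1$ there is $\varepsilon>0$ with the following property. Let $b=e^\psi$ and $j>0$ be smooth solutions of*

$$
b_\theta+j_\xi=0,\qquad\psi_{\xi\theta}=1-\varepsilon'j/b^2,\qquad0<\varepsilon'\le\varepsilon,
$$

*on a rectangle whose sides are at least $\frac12\varepsilon^{-1/2}$. Then the mean of $G=\psi_\xi^2+j+b-\psi$ over the rectangle exceeds $K_0$.*

*Proof.* Suppose not. Note that $G$ is positive and dominates each of $\psi_\xi^2$, $j$ and $-\psi$. Set

$$
K=4K_0,\qquad\tau=4\sqrt{3K},\qquad\lambda=24K\tau e^{6K}.
$$

For small $\varepsilon$, disjoint boxes of width $\lambda$ and duration $3\tau$ cover at least a quarter of the rectangle. On one of them the mean of $G$ is at most $K$. Choose times $\theta_1$ and $\theta_2$, in its first and last thirds, at which the $\xi$ mean of $G$ is at most $3K$. At both times the mean of $|\psi_\xi|$ is at most $\tau/4$.

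Since $\psi_{\xi\theta}<1$, for $\theta_1\le\theta\le\theta_2$ we have

$$
\psi_\xi(\xi,\theta_2)-3\tau\le\psi_\xi(\xi,\theta)\le\psi_\xi(\xi,\theta_1)+3\tau .
$$

At each such time, $\psi$ therefore varies across the box by at most $4\lambda\tau$.

At time $\theta_1$, the mean of $\psi$ on the left half of the box is at least $-6K$. By Jensen's inequality, the integral of $b$ there is at least $\frac12\lambda e^{-6K}=12K\tau$. In the right half there is a point $\xi_*$ at which $\int j\,d\theta\le6K\tau$. The inflow at the left side is positive, so the integral of $b$ between the left side and $\xi_*$ remains at least $6K\tau$ until $\theta_2$.

It follows that $\max_\xi b\ge e^{-6K}/4$ at each time in $[\theta_1,\theta_2]$. Across the whole box at these times,

$$
\psi\ge-D,\qquad D=6K+2+4\lambda\tau .
$$

The equation for $\psi_{\xi\theta}$ now shows that the mean of $\psi_\xi(\cdot,\theta_2)-\psi_\xi(\cdot,\theta_1)$ is at least $\tau-3K\tau\varepsilon e^{2D}$. This exceeds $\tau/2$ if $\varepsilon<e^{-2D}/(6K)$. But that mean is at most $\tau/2$ by the choice of $\theta_1$ and $\theta_2$. ∎

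Give the label $Y\ge0$ to the particle that starts at $z=-Y/B$, and write its position as $-Z(Y,t)$. Then $Z$ increases with $Y$, decreases with $t$, and satisfies $Z\le Y/B$.

**Lemma 5.** *For every $\Gamma\ge1$ there is $\varepsilon\in(0,\frac12]$, independent of the data, such that if $Y\le\varepsilon B^2t$ and $L:=Z(Y,t)\ge1/(\varepsilon t)$, then*

$$
\frac1t\int_0^t\ln\frac{Z(2Y,s)}L\,ds>\Gamma .
$$

*Proof.* Suppose not, and put $h=\ln(Y/L)$. The integrand is nonnegative. For $s\le t$, the parcel between labels $Y$ and $2Y$ lies in $z\le-L$ and has length at most $Z(2Y,s)$. Initially $\Theta\ge-2Y/B^2\ge-t$ on it. Lemma 2 gives

$$
\Theta(z,s)\ge2sh-(2\Gamma+2)t\qquad(z\ge-L,\ s\le t). \tag{S15}
$$

Only particles with labels in $[0,Y]$ visit $[-L,0]$ up to time $t$. The volume in this interval is therefore at most $Y$, and $V(z,t)\le Y$ at each of its points. Lemma 3 on $[-L/2,0]$ gives $\Theta(-L/2,s)\le2sh+16t$. Subtracting (S15), we find

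$$
\int_{-L}^{-L/2}\phi_z^2\,dz\le(2\Gamma+18)t\qquad(s\le t). \tag{S16}
$$

Since $Lt\ge1/\varepsilon$, (S16) shows that the mean of $|\phi_z|$ on $[-L,-L/2]$ is at most $t$ for small $\varepsilon$. Combining (S5) and (S15) at time $t$, and using $\Theta(z,0)\le0$, we see that the mean of $\phi-h$ over $[-L,-L/2]\times[0,t]$ is at least $-(\Gamma+2)$.

On this rectangle, introduce

$$
\xi=z\sqrt{t/L},\qquad\theta=s\sqrt{L/t},\qquad b=aL/Y,\qquad j=qt/Y .
$$

The equations of Lemma 4 hold with

$$
\varepsilon'=\frac{L^2}{Yt}\le\frac Y{B^2t}\le\varepsilon .
$$

The sides of the rectangle become $\frac12\sqrt{Lt}$ and $\sqrt{Lt}$. The means of $\psi_\xi^2$, $j$, $b$ and $-\psi$ are at most $4\Gamma+36$, $1$, $2$ and $\Gamma+2$, respectively. For small $\varepsilon$, this contradicts Lemma 4 with $K_0=5\Gamma+41$. ∎

**Lemma 6.** *For every $\beta\ge1$ there is $\varepsilon\in(0,\frac12]$, independent of the data, such that for all $Y,t>0$,*

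$$
Z(Y,t)\le F(Y,t):=\max\Big\{\frac1{\varepsilon t},\ \frac YB\min\Big[1,\Big(\frac Y{\varepsilon B^2t}\Big)^\beta\Big]\Big\}.
$$

*Proof.* Take $\varepsilon$ from Lemma 5 with $\Gamma=3\beta$, and restrict to $t\le T$ for an arbitrary $T$. The claim is immediate when $Y\ge\varepsilon B^2T$. It therefore suffices to deduce it for the label $Y$ from its validity for the label $2Y$.

Suppose that $Z(Y,t)>F(Y,t)$. Then $Y<\varepsilon B^2t$ and $Z(Y,t)>1/(\varepsilon t)$, so Lemma 5 applies. For $s\le t$, however,

$$
Z(2Y,s)\le F(2Y,s)\le2^{1+\beta}(t/s)^\beta F(Y,t).
$$

The average in Lemma 5 is then at most $(1+\beta)\ln2+\beta<3\beta$, a contradiction. ∎

## VI. Determination of the leading edge speed and amplitude

*Proof of part (ii).* Set $\eta=\delta/10$ and $z_0=(2-10\eta)\Lambda T\ge\ell$. Suppose that $V(z_0,T)<P^\eta T$.

The volume in $[z_0,z_0+T]$ then stays below $2P^\eta T$. Lemma 3 with $h=\eta\Lambda$ gives

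$$
\Theta(z_0,T)\le W+z_0+2\eta\Lambda T+17T\le(2-6\eta)\Lambda T. \tag{S17}
$$

We contradict this in each of two cases.

Suppose first that $M\le B^2$, so that $B^2\ge P/2$. Take $\varepsilon$ from Lemma 6 with $\beta=1/\eta$, and define $Y$ by

$$
2Y=\varepsilon B^{2-\eta}\,\eta T .
$$

For large $N$, Lemma 6 gives $Z(2Y,\eta T)\le T$. Also $Y/T$ is at least a positive constant, depending only on $\eta$, times $P^{1-\eta/2}$. Thus $Y>V(z_0,T)$, and the particle with label $Y$ has not passed $z_0$ by time $T$.

The parcel between labels $Y$ and $2Y$ therefore has length at most $z_0+T\le3\Lambda T$ during $[\eta T,T]$. At earlier times its length is at most $z_0+2Y/B\le Y$. Initially $\Theta\ge-T$ on it. Lemma 2 gives

$$
\Theta(z_0,T)\ge-2T+2(1-\eta)T\ln\frac Y{3\Lambda T}\ge(2-5\eta)\Lambda T,
$$

contrary to (S17).

Suppose next that $M>B^2$ and $T\le P^{1/N}\le P^\eta$. Divide the fluid initially in $(0,\ell)$ into two parcels of equal volume. Each has volume $M/2>P/4>V(z_0,T)$, so the rear parcel remains in $(0,z_0)$. Initially $\Theta\ge0$ on it. Lemma 2 gives

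$$
\Theta(z_0,T)\ge-T+2T\ln\frac P{8\Lambda T}\ge(2-5\eta)\Lambda T,
$$

again contrary to (S17). ∎

*Proof of the lower bound in part (iii).* Let $T\le P^{1/N}$ and $\delta'=\delta^2/8$. For large $N$, part (ii) holds with $\delta'$ in place of $\delta$, and the speed in (S14) satisfies $c_+\le(2+\delta')\Lambda$.

Apply Lemma 1 to the slower line

$$
x(t)=(\delta-\delta')\Lambda T+ct,\qquad c=(2-\delta)\Lambda,
$$

which ends at $x(T)=(2-\delta')\Lambda T$. Without contact, (S7) would give $V(x(T),T)\le\frac94(T+1)$, contrary to part (ii). There is therefore a first contact time $t_1\le T$.

This contact must occur late. By (S7) for the line $x_+$, the value $a=3/2$ requires $x(t_1)\le x_+(t_1)+1$. Since $\ell+c_++1\le\delta'\Lambda T$, it follows that

$$
(\delta+\delta')t_1\ge(\delta-2\delta')T,\qquad\text{so}\qquad T-t_1\le3\delta'T/\delta .
$$

Consequently

$$
x(t_1)-c\ge\big(2-2\delta'-6\delta'/\delta\big)\Lambda T\ge(2-\delta)\Lambda T .
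$$

By (S8), at time $t_1$ the interval $[(2-\delta)\Lambda T,\,x_+(T)]$ contains a volume of at least $e^{-6}P^{1-\delta/2}$. No fluid leaves through its upstream end. By (S7), at most $5T$ leaves through its downstream end before time $T$. The interval has length at most $3\Lambda T$, so at time $T$ it contains a point where

$$
a\ge\frac{e^{-6}P^{1-\delta/2}-5T}{3\Lambda T}\ge P^{1-\delta}.
$$

This completes the proof of the theorem. ∎
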